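\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hyp}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\bX}{\mathbf X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\trap}{\operatorname{tr-}\mathcal J}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}\ }

\begin{document}
\title{The trapezoid rule for rough integrals along exit times}
\author{Claude}
\date{Autonomous unpublished manuscript}

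\begin{abstract}
We sample a $d$-dimensional fractional Brownian motion $X$, with $d\ge2$ and Hurst parameter $H<1/2$, each time its increment leaves a small convex set $\ep D$. For $H>1/4$ we expand the resulting trapezoid sums of every controlled process $y$ as the rough integral $\int y\,d\bX$, plus two drift terms of orders $\ep^{2-1/H}$ and $\ep^{3-1/H}$, plus a vanishing remainder. If $D$ is a centered ball, the sums converge to the rough integral exactly when $H>1/4$, and the rate $\ep^{2-1/(2H)}$ is sharp. This gives an explicit construction of the fractional rough path that does not use the time parametrization. If the ball is off-center, the threshold becomes $H>1/3$. The proofs rest on a renewal theory for the successive exit times of $X$, which yields moment bounds and a central limit theorem for sums of general functionals of the steps.
\end{abstract}

\maketitle
\tableofcontents

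\section{Introduction}

Since the work of Lyons \cite{Ly}, an equation $dy=V(y)\,dX$ driven by an irregular signal $X$ is solved by first giving a meaning to integrals $\int y\,dX$. When $X$ has H\"older regularity above $1/4$, such an integral is a limit of Riemann sums corrected by the iterated integrals of $X$ of orders two and three. Liu, Selk and Tindel \cite{LST} showed that the corrections can be dropped for a large class of Gaussian signals, including fractional Brownian motion (fBm) with $H>1/4$. Indeed, along deterministic partitions $(t_k)$, the trapezoid sums
\begin{equation}\label{eq:trap}
\sum_k \frac{y_{t_k}+y_{t_{k+1}}}{2}\,(X_{t_{k+1}}-X_{t_k})
\end{equation}
already converge to the rough integral.

A deterministic partition is read from a clock, whereas the integral is unchanged by a reparametrization of time. The classical way to get approximations with the same invariance is to sample the signal whenever it has moved by a prescribed amount. Given a bounded open convex set $D\subset\R^d$ containing $0$, we set
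\begin{equation}\label{eq:tau}
\tau^\ep_0=0,\qquad \tau^\ep_{k+1}=\inf\{t>\tau^\ep_k:\ X_t-X_{\tau^\ep_k}\notin\ep D\},
\end{equation}
and we write $\trap^\ep(y,X)$ for the sum \eqref{eq:trap} with $t_k=\tau^\ep_k\wedge T$. For a centered ball, the sampled points are the marks left by a pair of dividers walked along the curve, as in Richardson's measurement of coastlines \cite{Ma}. What is known about partitions of this kind depends on the signal.

\begin{enumerate}[wide,label=(\roman*)]
\item For semimartingales, sampling at exit times underlies the pathwise stochastic integral of Bichteler \cite{Bi} and Karandikar \cite{Ka}. Perkowski and Pr\"omel \cite{PP} used level crossing times to build rough paths, and Fukasawa \cite{Fu} found the limit law of the discretization error, in which skewed increments create a bias. These results rely on the stability of martingales under stopping.

\item For fBm with $H>1/2$, Young's theorem applies to all partitions at once.

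\item For fBm with $H<1/2$, neither tool is available. The convergence theorems in \cite{CQ,FR,LST}, as well as the fractional example in \cite{DKP}, use deterministic partitions and the Gaussian structure of the increments. The closest work on exit times is by Das, \L ochowski, Matsuda and Perkowski \cite{DLMP}. Following a question raised in \cite{CP}, they proved a law of large numbers for the level crossings of a one-dimensional fBm. Their proof uses the near additivity of crossing counts on a lattice.
\end{enumerate}

We consider case (iii) in dimension $d\ge2$, where the L\'evy area matters. There are about $\ep^{-1/H}$ steps, and each one misses an area of order $\ep^2$. Convergence therefore requires cancellations, and for $H$ close to $1/4$ it requires almost the full square-root cancellation. Yet the steps are not Gaussian, they have long memory, and they do not stay on a lattice. Our main result can be summarized as follows. Precise statements are given in Theorem \ref{thm:main} and Section \ref{sec:appl}.

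\begin{theorem}\label{thm:intro}
Let $X$ be a $d$-dimensional fBm with $d\ge2$ and $1/4<H<1/2$. There are deterministic tensors $a,b$, depending on $D$ and $H$, such that for every process $(y,y^1,y^2)$ controlled by $X$, with H\"older exponent close enough to $H$,
\[
\trap^\ep(y,X)=\int_0^Ty\,d\bX+\ep^{2-\frac1H}\int_0^Ty^1_t\,a\,dt+\ep^{3-\frac1H}\int_0^Ty^2_t\,b\,dt+O\big(\ep^{2-\frac1{2H}-}\big).
\]
The exponent of the remainder is sharp. For a centered ball, $a=b=0$. For an off-center ball, $a=0$ and $b\ne0$, so the rule is consistent if and only if $H>1/3$. If $H\le1/4$, the rule fails to converge for every $D$, even for linear integrands.
\end{theorem}

To our knowledge this is the first convergence result for rough integrals along exit times of an fBm with $H<1/2$. For a ball it also gives a Wong--Zakai theorem for inscribed equilateral polygons (Corollary \ref{cor:WZ}). The probabilistic core is Theorem \ref{thm:renewal}, which holds for all $H<1/2$ and general functionals of the steps. In particular it gives a multidimensional counterpart of the law of large numbers in \cite{DLMP}, together with Gaussian fluctuations.

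The proof starts by splitting $X$ into a rough process $U$ with finite range of dependence and an independent smooth process $Z$, in the spirit of finite range decompositions \cite{BGM}. Given $Z$, the sampled path is described by a Markov chain. We show that this chain forgets its starting point exponentially fast, by steering it with adapted shifts and using the convexity of $D$. Separating rough and smooth parts of an fBm and coupling through Girsanov's theorem are ideas of Hairer \cite{Ha}. We then show that averages over $U$ depend smoothly on $Z$. This lets us control the long memory with tools due to Gordin \cite{Go}, Pisier \cite{Pi} and Wu \cite{Wu}. The final passage to controlled integrands follows the discrete sewing method of \cite{LT,LST}.

Section \ref{sec:prelim} collects the background on rough paths and introduces the splitting. Section \ref{sec:main} is devoted to the trapezoid rule. The loss of memory is proved in Sections \ref{sec:geom} and \ref{sec:memory}, upper bounds in Sections \ref{sec:sums} and \ref{sec:weighted}, and a lower bound in Section \ref{sec:lower}. The main theorem is proved in Section \ref{sec:conv}, and examples are treated in Section \ref{sec:appl}.

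We write $f_{st}=f_t-f_s$ for a path $f$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, always with $2\le p<\infty$. The positive constants $C,c$ may depend on $d,H,D,T,p$ and vary between occurrences.

\section{Preliminary material}\label{sec:prelim}

The following assumption is in force throughout.

\begin{hyp}
The process $X$ is an fBm in $\R^d$ with independent components, $d\ge2$ and $0<H<1/2$. The set $D\subset\R^d$ is bounded, open and convex, and contains $0$.
\end{hyp}

\subsection{Elements of rough paths}

We refer to \cite{FH,FV} for the facts in this subsection. Let $1/4<\alpha<H$. The lifts of the dyadic interpolations of $X$ converge to a geometric rough path $\bX=(X^1,X^2,X^3)$, see \cite{CQ}. Here $X^1_{st}=X_{st}$ and $X^{j+1}_{st}=\int_s^tX^j_{su}\otimes dX_u$. The H\"older norm
\[
M=\max_{j\le3}\ \sup_{0\le s<t\le T}|X^j_{st}|^{1/j}\,|t-s|^{-\alpha}
\]
has moments of all orders. We regard $\bX$ as a Borel function of the increments of $X$.

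\begin{definition}
An $\alpha$-controlled process is a triple $(y,y^1,y^2)$ of paths, whose values are linear forms on $\R^d$, $(\R^d)^{\otimes2}$ and $(\R^d)^{\otimes3}$, such that
\[
y_{st}=y^1_s(X^1_{st}\otimes\cdot)+y^2_s(X^2_{st}\otimes\cdot)+r^0_{st},\qquad
y^1_{st}=y^2_s(X^1_{st}\otimes\cdot)+r^1_{st},
\]
and such that $\|y\|:=|y^1_0|+|y^2_0|+\|r^0\|_{3\alpha}+\|r^1\|_{2\alpha}+\|y^2\|_\alpha<\infty$, where the last three terms are H\"older norms on $[0,T]$.
\end{definition}

No adaptedness is required. Smooth functions of $X$ and solutions of equations driven by $\bX$ are $\alpha$-controlled for all $\alpha\in(1/4,H)$. The rough integral satisfies
\begin{equation}\label{eq:rough}
\Big|\int_s^ty\,d\bX-y_sX^1_{st}-y^1_sX^2_{st}-y^2_sX^3_{st}\Big|\le C\|y\|(1+M)^3|t-s|^{4\alpha}.
\end{equation}
We shall use the discrete sewing lemma in the following form \cite{LT,LST}.

\begin{lemma}\label{lem:sew}
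Let $Q_{st}$ be defined for $s<t$ in a finite partition, and vanish for consecutive points. If $|Q_{st}-Q_{su}-Q_{ut}|\le L|t-s|^\beta$ for all $s<u<t$ and some $\beta>1$, then $|Q_{st}|\le C_\beta L|t-s|^\beta$.
\end{lemma}

\subsection{A splitting of fractional Brownian motion}

Fix a smooth function $\psi\ge0$ supported in $(0,1)$ with integral $1$, and set $\psi_r(t)=r^{-1}\psi(t/r)$. Let $W$ be an $\R^d$-valued white noise on $\R\times(0,\infty)$. The process
\[
X_t=c_H\int\big(\psi_r(t-s)-\psi_r(-s)\big)\,r^H\,W(ds,dr)
\]
has stationary increments and is $H$-self-similar, so it is an fBm for a suitable constant $c_H$. Call $\omega$ the restriction of $W$ to $\{r\le1\}$, and put
\[
U_t=c_H\int\psi_r(t-s)\,r^H\,\omega(ds,dr),\qquad
Z_t=c_H\int_{r>1}\big(\psi_r(t-s)-\psi_r(-s)\big)\,r^H\,W(ds,dr).
\]
Then $X_t=U_t-U_0+Z_t$. Only increments matter before Section \ref{sec:conv}, and until then we write $X=U+Z$. The process $U$ is continuous and stationary, and $U_t$ depends only on $\omega$ on the time interval $(t-1,t]$. We denote by $\cZ$ the $\sigma$-field generated by $W$ on $\{r>1\}$, and by $\cG_t$ the one generated by $\cZ$ and by $\omega$ up to time $t$.

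The process $Z$ is smooth and $\dot Z$ is stationary. For $l\in\mathbb Z$, the \emph{slab} $l$ is the restriction of $W$ to $(l,l+1]\times(1,\infty)$, and $Z^{(l)}$ is its contribution to $Z$. We have
\begin{equation}\label{eq:slab}
\|\dot Z^{(l)}_t\|_p\le C\Big(\int_{1\vee(|t-l|-1)}^\infty r^{2H-4}\,dr\Big)^{1/2}\le C(1+|t-l|)^{H-3/2}.
\end{equation}
This is summable in $l$ because $H<1/2$. Set $K^2=36E|\dot Z_0|^2$, and call a window $[n,n+9]$ \emph{good} if $\int_n^{n+9}|\dot Z|^2\le K^2$. A window is good with probability at least $3/4$.

\begin{lemma}\label{lem:good}
Among $J$ consecutive windows $[9j,9j+9]$, at least $J/2$ are good, except with probability $e^{-cJ}$.
\end{lemma}

\begin{proof}
By \eqref{eq:slab} the covariance of $\dot Z$ is integrable. Hence $\|\dot Z\|_{L^2(0,9J)}$ is a Lipschitz function of $W$, with a constant independent of $J$. Its mean is at most $K\sqrt J/2$, and it exceeds $K\sqrt{J/2}$ when half of the windows are not good. Gaussian concentration gives the result.
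\end{proof}

We also note that
\begin{equation}\label{eq:confine}
P\big(\osc_{[0,\ell]}X\le\diam D\big)\le Ce^{-c\ell}.
\end{equation}
Indeed, given $\cZ$, the vectors $X_{2j,2j+1}$ are independent Gaussian vectors with a fixed nondegenerate covariance.

\subsection{Shifts of the noise}

The next lemma says that a shift of $U$ can be produced locally and causally. It is a Calder\'on type reproducing formula. For $h$ in the Sobolev space $H^1_{\rm loc}(\R;\R^d)$ and $0<r\le1$, set
\[
k_h(\cdot,r)=c_H^{-1}r^{-H}\big(\psi_r*h-2(1-r)\,\partial_r\psi_r*h\big).
\]

\begin{lemma}\label{lem:shift}
\emph{(i)} Replacing $\omega$ by $\omega+k_h$ replaces $U$ by $U+h$. Moreover, $k_h(s,\cdot)$ depends only on $h$ on $[s-1,s]$, and
\[
\|k_h\|_{L^2((m-1,m]\times(0,1])}\le C\|h\|_{H^1(m-2,m)}.
\]
\emph{(ii)} Let $h$ be $(\cG_t)$-adapted and supported in $[n,n+9]$, with $\|h\|_{H^1}\le L$. Then, for every measurable set $A$, possibly depending on $\cZ$,
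\[
P(\omega\in A\mid\cG_n)\ge e^{-CL^2}P(\omega+k_h\in A\mid\cG_n)^2.
\]
\end{lemma}

\begin{proof}
The change in $U$ is
\[
c_H\int_0^1\psi_r*k_h(\cdot,r)\,r^H\,dr=-\int_0^1\partial_r\big[(1-r)\,\psi_r*\psi_r*h\big]\,dr=h.
\]
The rest of (i) follows from $\partial_r\psi_r*h(s)=-\int u\psi(u)\dot h(s-ru)\,du$ and $\int_0^1r^{-2H}dr<\infty$.

For (ii), let $\mathcal E=\exp(-\int k_h\,d\omega-\frac12\|k_h\|^2)$. Girsanov's theorem gives $P(\omega\in A\mid\cG_n)=E[\mathcal E\,\mathbf 1_A(\omega+k_h)\mid\cG_n]$. Since $E[\mathcal E^{-1}\mid\cG_n]\le e^{CL^2}$, the Cauchy--Schwarz inequality concludes.
\end{proof}

\section{The trapezoid rule along exit times}\label{sec:main}

By self-similarity, we may take $\ep=1$ and let the time horizon grow. For the same reason, $D$ may be replaced once and for all by a large dilate of itself. We do so in Section \ref{sec:memory}. Theorems \ref{thm:renewal} and \ref{thm:main} for the original set then follow by scaling.

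We write $\tau_k=\tau^1_k$, and $\xi_k=X_{\tau_k\tau_{k+1}}\in\partial D$ for the $k$-th \emph{step}. For $\tau_k\le t<\tau_{k+1}$, the \emph{center} is $c_t=X_{\tau_k}$ and the \emph{offset} is $\zeta_t=X_t-c_t\in D$. The sampling procedure can be started at any time from any offset. Given $\cZ$, the sequence
\[
Y_n=\big(\zeta_n,\ \omega|_{(n-1,n]}\big)
\]
is a Markov chain for the filtration $(\cG_n)$. Its transition from time $n$ to time $n+1$ depends on $\dot Z$ on $[n,n+1]$. We denote by $P_{m,n}$ its transition kernel from time $m$ to time $n$.

\subsection{Two geometric lemmas}\label{sec:geom}

The first lemma lets the center reach any prescribed point.

\begin{lemma}\label{lem:sum}
For $m\ge1$, every vector in $2mD$ is a sum of $2m$ points of $\partial D$.
\end{lemma}

\begin{proof}
It suffices to treat $m=1$. If $v\in2D$, the open convex sets $D$ and $v-D$ both contain $v/2$. Their boundaries are connected because $d\ge2$. If these boundaries were disjoint, one set would contain the closure of the other, which is impossible since the volumes are equal.
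\end{proof}

The second lemma will show that exit points have a density. Let $\sigma$ be the surface measure on $\partial D$. If a continuous path $x$ on $[0,1]$ starts in $D$ and leaves $D$, let $e(x)$ be its first exit point.

\begin{lemma}\label{lem:exit}
For every continuous path $x$ and every Borel set $B\subset\partial D$,
\[
\operatorname{Leb}\{v\in\R^d:\ e(x+v)\text{ exists and lies in }B\}\le\osc(x)\,\sigma(B).
\]
\end{lemma}

\begin{proof}
Assume first that $x$ is piecewise linear. Suppose that $x+v$ first exits at time $t$ and at the point $z$, and let $n(z)$ be an outer normal at $z$. By convexity, $t$ is a record time of $s\mapsto n(z)\cdot x_s$, and we have $v=z-x_t$. The map $(t,z)\mapsto z-x_t$ has Jacobian $|n(z)\cdot\dot x_t|$. The integral of this Jacobian over the record times is at most $\osc(x)$, so the area formula gives the bound.

For general $x$, the sets $\{v:\ x_{[0,t]}+v\subset\overline D\}$ are convex, so their boundaries are negligible. Take $v$ outside these boundaries for all rational $t$. If $x+v$ reaches $\partial D$, then it leaves $\overline D$ at times arbitrarily close to its first exit time. Hence $e(x^n+v)\to e(x+v)$ for polygonal approximations $x^n$ of $x$. Fatou's lemma gives the bound for relatively open $B$, and outer regularity gives it for all $B$.
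\end{proof}

\subsection{Loss of memory}\label{sec:memory}

We now steer the chain so that its law after one good window hardly depends on its initial state.

\begin{lemma}\label{lem:steer}
After a sufficiently large dilation of $D$, there is a constant $L$ with the following property. If $[0,9]$ is good, there is a probability measure $\pi_Z$, depending only on $Z$, such that for every initial state $Y_0$ one can find an adapted $h$, supported in $[1,7]$ and with $\|h\|_{H^1}\le L$, for which the law of $Y_9$ under the noise $\omega+k_h$ is within $0.04$ of $\pi_Z$ in total variation.
\end{lemma}

\begin{proof}
Under the shifted noise the path is $U+\gamma$ with $\gamma=Z+h$, and we prescribe $\gamma$. Note that $U$ on $[1,9]$ is independent of $\cG_0$, and that $|Z_t-Z_0|\le3K$ on $[0,9]$. Let $R=\operatorname{dist}(0,\partial D)$. In this proof the constants $C$ do not change when $D$ is dilated.

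\step{Step 1: A single move.} Let $w\in\partial D$ and $v>0$. Suppose that from time $s$ until the next sampling time, the offset equals $v(t-s)w+e_t$ with $|e_t|\le\rho\le R/4$. The gauge function of $D$ is $1/R$-Lipschitz, so the gauge of the offset is within $\rho/R$ of $v(t-s)$. Hence the next sampling occurs before time $s+2/v$, and the step is within $C\rho$ of $w$.

\step{Step 2: Two steps with a density.} Choose $x_1,x_2\in\partial D$ at which the normals are unique and not parallel. Fix $\eta\le1/32$ so small that no normal at a point within $C\eta R$ of $x_1$ is parallel to a normal at a point within $C\eta R$ of $x_2$. We also require $C\eta<1$ for the constant $C$ in Step 4. Then dilate $D$ so that $K\le\eta R$ and so that the event
\[
\Omega_1=\Big\{\sup_{[1,9]}|U|\le\eta R\Big\}
\]
has probability at least $0.99$.

Define a path $\gamma^0$ on $[3,6]$, with $\gamma^0_3=0$, as follows. From time $3$ it moves with velocity $2x_1$ until $U+\gamma^0$ is outside $D$, or until time $4$. Call $q_1$ the value of $U+\gamma^0$ at that moment. The path then rests until time $5$. It next moves with velocity $2x_2$ until $U+\gamma^0-q_1$ is outside $D$, or until time $6$. Call $q_2$ the value of $U+\gamma^0-q_1$ at that moment, after which $\gamma^0$ rests. The vector $q=q_1+q_2$ is a function of $\omega$ on $(2,6]$. On $\Omega_1$, Step 1 shows that $q_i$ is an exit point with $|q_i-x_i|\le C\eta R$.

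Let $j=2i+1$. On $\Omega_1$ we have $q_i=e(x)$, where $x$ is the path $U_t+2(t-j)x_i$ on $[j,j+1]$, translated by a $\cG_{j-1}$-measurable vector. Apply Lemma \ref{lem:shift}(i) to a function that vanishes before time $j-1$ and equals $v$ on $[j,j+1]$. It shows that, given $\cG_{j-1}$, the laws of $x$ and $x+v$ are equivalent for each $v\in\R^d$. If $\sigma(B)=0$, Lemma \ref{lem:exit} and Fubini's theorem give $P(e(x+v)\in B\mid\cG_{j-1})=0$ for almost every $v$, and therefore also for $v=0$. Since $q_1$ is $\cG_4$-measurable, the law of $(q_1,q_2)$ restricted to $\Omega_1$ is absolutely continuous with respect to $\sigma\otimes\sigma$.

By the choice of $\eta$, the map $(z,z')\mapsto z+z'$ has a surjective differential at almost every relevant point of $\partial D\times\partial D$. The coarea formula shows that the law of $q$ restricted to $\Omega_1$ has a Lebesgue density. Translations are continuous in $L^1$, so there is $\eta_0\in(0,\eta R]$ such that
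\begin{equation}\label{eq:tv}
d_{\rm TV}(q+z,\,q)\le0.02\qquad\text{for all } |z|\le\eta_0.
\end{equation}

\step{Step 3: Fast steering of the center.} Let $p_*=Z_0-x_1-x_2$, and take $\gamma=Z$ on $[0,1]$. From time $1$, let $\gamma$ move with velocity $vx_1$ until the first sampling time. On $\Omega_1$ the new center is within $CR$ of $p_*$.

By Lemma \ref{lem:sum}, there is a finite list of sequences $(w_1,\dots,w_{2m})$ in $\partial D$ whose sums are $\eta_0/2$-dense in the ball of radius $CR$. Select from this list a sequence that leads from the center to within $\eta_0/2$ of $p_*$. Let $\gamma$ move with velocities $vw_1,\dots,vw_{2m}$, changing at each sampling time. After the last of these steps, and in any case after time $1+\theta$, let $\gamma$ rest until time $2$.

We choose $\rho\le\eta R$ with $2mC\rho\le\eta_0/2$. We then choose $\theta\le1/2$ such that $\Omega_2=\{\osc_{[1,1+\theta]}U\le\rho\}$ has probability at least $0.99$. Finally we take $v$ so large that the moves fit in time $\theta$. By Step 1, on $\Omega_1\cap\Omega_2$ we have $|c_2-p_*|\le\eta_0$. Set $p=c_2$ when this inequality holds, and $p=p_*$ otherwise.

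\step{Step 4: Conclusion.} On $[2,3]$, let $\gamma$ move linearly to $p$. On $[3,6]$, let $\gamma=p+\gamma^0$. On $[6,7]$, let $\gamma$ move linearly to $Z_7$, and let $\gamma=Z$ afterwards. Then $h=\gamma-Z$ is adapted and bounded in $H^1$ by a deterministic constant.

On $\Omega_1\cap\Omega_2$ the offset stays below $C\eta R<R$ on $[2,3]$, on the resting periods, and on $[6,9]$. For the last interval we use $|p+q-Z_0|\le C\eta R$. Hence exactly two steps occur after time $2$, and $c_9=p+q$.

Since $k_h$ vanishes after time $8$, the state $Y_9$ is a fixed function of $(Z,c_9,\omega|_{(8,9]})$. Given $\cG_0$, the variables $p$, $q$ and $\omega|_{(8,9]}$ are independent. By \eqref{eq:tv}, the law of $(c_9,\omega|_{(8,9]})$ is thus within $0.04$ of that of $(p_*+q,\omega|_{(8,9]})$. The latter does not depend on $Y_0$.
\end{proof}

\begin{proposition}\label{prop:doeblin}
For $m\le n$ there is a $\cZ$-measurable variable $\beta_{m,n}$ such that
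\[
\sup_{y,y'}d_{\rm TV}\big(P_{m,n}(y,\cdot),P_{m,n}(y',\cdot)\big)\le\beta_{m,n},\qquad \|\beta_{m,n}^{1/2}\|_p\le Ce^{-c(n-m)}.
\]
\end{proposition}

\begin{proof}
If $[0,9]$ is good, Lemmas \ref{lem:steer} and \ref{lem:shift}(ii) give, for every set $A$,
\[
P_{0,9}(y,A)+P_{0,9}(y',A^c)\ge\tfrac12(0.92)^2e^{-CL^2}=:c_0.
\]
So every good window contracts total variation distances by a factor $1-c_0$. It remains to apply Lemma \ref{lem:good}.
\end{proof}

\subsection{Upper-bounds for sums of local functionals}\label{sec:sums}

We next study sums indexed by integer times.

\begin{definition}
A \emph{local functional} of width $\ell\ge1$ is a sequence $(\Phi_n)_{n\ge0}$ obtained by applying a fixed Borel function to $\zeta_n$, to $\omega$ on $(n-1,n+\ell]$, and to $Z_{n,n+\cdot}$ on $[0,\ell]$. We require $|\Phi_n|\le\Phi^*_n$, where the envelope $\Phi^*_n$ is of the same form, does not involve $\zeta_n$, and has moments of all orders. We call $\Phi$ a \emph{path functional} if it depends only on $\zeta_n$, $U_n$ and $X_{n,n+\cdot}$ on $[0,\ell]$.
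\end{definition}

Below, $C_\Phi$ stands for a constant $C\ell^4\|\Phi_0^*\|_q$, where $q$ depends only on $p$. We treat real-valued functionals, and argue componentwise otherwise. Set $G_n=E[\Phi_n\mid\cZ]$. Let $G_n^{(m)}$ be the same quantity when the sampling is started at time $m\le n$ with zero offset.

\begin{lemma}\label{lem:quenched}
Let $\Phi$ be a local functional. For $0\le m\le n$,
\begin{equation}\label{eq:mix}
\|E[\Phi_n\mid\cG_m]-G_n\|_p+\|G_n^{(m)}-G_n\|_p\le C_\Phi e^{-c(n-m)}.
\end{equation}
There is a stationary ergodic sequence $\bar G_n$ with $\|G_n-\bar G_n\|_p\le C_\Phi e^{-cn}$. For all $\cZ$-measurable weights $w_n$,
\begin{equation}\label{eq:quenched}
\Big\|\sum_nw_n(\Phi_n-G_n)\Big\|_p\le C_\Phi\Big(\sum_n\|w_n\|_{2p}^2\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The bound \eqref{eq:mix} is trivial for $n=m$. For $n>m$, the three conditional expectations are integrals of one function of $Y_n$ against laws at distance at most $\beta_{m,n}$ from each other. Under these laws $\omega|_{(n-1,n]}$ has the same distribution. By Cauchy--Schwarz, the differences are at most $2\beta_{m,n}^{1/2}E[(\Phi_n^*)^2\mid\cZ]^{1/2}$, which gives \eqref{eq:mix}.

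By stationarity, \eqref{eq:mix} also shows that $\bar G_n=\lim_{m\to-\infty}G^{(m)}_n$ exists, with the stated rate. It is a shift-covariant function of the i.i.d.\ slabs, so it is ergodic.

Let $\Pi_m=E[\,\cdot\mid\cG_m]-E[\,\cdot\mid\cG_{m-1}]$. Since $E[\Phi_n\mid\cG_{-1}]=G_n$, we have $\Phi_n-G_n=\sum_{j\ge-\ell}\Pi_{n-j}\Phi_n$. For fixed $j$, the variables $w_n\Pi_{n-j}\Phi_n$ are martingale differences. Burkholder's inequality and \eqref{eq:mix} give \eqref{eq:quenched} after summing over $j$.
\end{proof}

We set $\mu(\Phi)=E\bar G_0$. It remains to control $G_n$, through which the long memory acts. For a $\cZ$-measurable variable $F$, let $F^l$ be obtained by replacing slab $l$ with an independent copy. Revealing the slabs one at a time, Burkholder's inequality gives
\begin{equation}\label{eq:ES}
\|F-EF\|_p\le C\Big(\sum_l\|F-F^l\|_p^2\Big)^{1/2}.
\end{equation}
The next lemma is the key estimate. Although $\Phi_n$ is a discontinuous function of the path, its average over $U$ is no more sensitive to a distant slab than $\dot Z_n$ is.

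\begin{lemma}\label{lem:influence}
If $\Phi$ is a path functional, then
\begin{equation}\label{eq:infl}
\|G_n-G_n^l\|_p\le C_\Phi(1+|n-l|)^{H-3/2}.
\end{equation}
Consequently, for deterministic weights $w_n$,
\begin{equation}\label{eq:annealed}
\Big\|\sum_nw_n(G_n-EG_n)\Big\|_p\le C_\Phi\Big(\sum_nw_n^2\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
\step{Step 1: Differentiation in $Z$.} Write $G_n=G_n(Z)$. Let $h\in H^1_{\rm loc}$ and $\tilde h=h-h_n$. The variable $\Phi_n$ depends only on $U_n$ and on the increments of $X$. Hence replacing $Z$ by $Z+h$ has the same effect on it as replacing $U$ by $U+\tilde h$. Let $k$ be the restriction of $k_{\tilde h}$ to the times $(-1,n+\ell]$. The Cameron--Martin formula gives
\[
G_n(Z+h)=E\Big[\Phi_n\exp\Big(\int k\,d\omega-\tfrac12\|k\|^2\Big)\Bigm|\cZ\Big].
\]
So $G_n$ is smooth in these directions, and $\partial_hG_n=E[\Phi_n\int k\,d\omega\mid\cZ]$. The part of $\int k\,d\omega$ that comes from $(m-1,m]$ is $\cG_m$-measurable and centered given $\cZ$. By Lemma \ref{lem:shift}(i),
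\begin{equation}\label{eq:deriv}
|\partial_hG_n|\le C\sum_{m=0}^{n+\ell}\rho_{n,m}\|h-h_n\|_{H^1(m-2,m)},
\end{equation}
where $\rho_{n,m}^2=E\big[\,|E[\Phi_n\mid\cG_m]-G_n|^2\bigm|\cZ\big]$. The proof of \eqref{eq:mix} gives $\|\rho_{n,m}\|_p\le C\|\Phi^*_0\|_{2p}\,e^{-c(n-m)_+}$.

\step{Step 2: Rotation.} Let $\tilde Z^{(l)}$ be the contribution of the new copy of slab $l$. Following \cite{Pi}, set
\[
Z^\theta=Z-Z^{(l)}+Z^{(l)}\cos\theta+\tilde Z^{(l)}\sin\theta,\qquad 0\le\theta\le\pi/2.
\]
For each $\theta$, the process $Z^\theta$ has the law of $Z$, and $h=\partial_\theta Z^\theta$ is independent of it and has the law of $Z^{(l)}$. By \eqref{eq:slab},
\[
\big\|\,\|h-h_n\|_{H^1(m-2,m)}\big\|_p\le C(1+|n-m|)^{5/2}(1+|n-l|)^{H-3/2}.
\]
Integrating \eqref{eq:deriv} over $\theta$ gives \eqref{eq:infl}. The right-hand side of \eqref{eq:infl} is summable in $l$, so \eqref{eq:ES} and Young's convolution inequality give \eqref{eq:annealed}.
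\end{proof}

\begin{proposition}\label{prop:clt}
Let $\Phi$ be a path functional and $\mu=\mu(\Phi)$. For $m\ge0$ and $N\ge1$,
\begin{equation}\label{eq:sum}
\Big\|\sum_{m\le n<m+N}(\Phi_n-\mu)\Big\|_p\le C_\Phi N^{1/2}.
\end{equation}
Moreover, $N^{-1/2}\sum_{n<N}(\Phi_n-\mu)$ converges in law to a centered Gaussian variable.
\end{proposition}

\begin{proof}
The bound follows from \eqref{eq:quenched}, \eqref{eq:annealed} and $|EG_n-\mu|\le C_\Phi e^{-cn}$. For the limit law we treat $\sum(G_n-\mu)$ and $\sum(\Phi_n-G_n)$ separately.

In the first sum, $G_n$ can be replaced by $\bar G_n$, which also satisfies \eqref{eq:infl}. Let $\bar G_{n,J}$ be the conditional expectation of $\bar G_n$ given the slabs $l$ with $|l-n|\le J$. Resampling slab $l$ changes $\bar G_n-\bar G_{n,J}$ in $L^2$ by at most
\[
2\min\big(C_\Phi(1+|n-l|)^{H-3/2},\ \|\bar G_0-\bar G_{0,J}\|_2\big).
\]
The sum of this quantity over $l$ tends to $0$ as $J\to\infty$. By \eqref{eq:ES}, we may thus replace $\bar G_n$ by $\bar G_{n,J}$ at a cost $o_J(1)\sqrt N$ in $L^2$. The latter sequence is stationary and $2J$-dependent, so it satisfies the central limit theorem.

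For the second sum, set $d_m=\sum_{n=m-\ell}^{m+J}\Pi_m\Phi_n$. The proof of \eqref{eq:quenched} shows that $\sum_{n<N}(\Phi_n-G_n)$ and $\sum_{\ell\le m<N}d_m$ differ in $L^2$ by at most $C_\Phi e^{-cJ}\sqrt N+O(1)$. By the Markov property, $(d_{n+\ell}^2)_{n\ge0}$ is a local functional. Lemma \ref{lem:quenched} and the ergodic theorem show that $N^{-1}\sum d_m^2$ converges in probability to a constant. The $d_m$ are bounded in $L^4$. The martingale central limit theorem \cite[Theorem 3.2]{HH} therefore applies conditionally on $\cZ$, with a deterministic variance.

The first sum is $\cZ$-measurable, so the two Gaussian limits are independent. We conclude by letting $J\to\infty$.
\end{proof}

\subsection{Upper-bounds for weighted sums}\label{sec:weighted}

The third level of the rough path requires sums weighted by increments of $X$. These sums have a drift of their own.

\begin{proposition}\label{prop:weighted}
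Let $\Phi$ be a path functional. There is $\nu=\nu(\Phi)\in\R^d$, with $|\nu|\le C_\Phi$, such that
\[
\Big\|\sum_{m\le n<m+N}X_{mn}\big(\Phi_n-\mu(\Phi)\big)-\nu N\Big\|_p\le C_\Phi N^{1/2+H}.
\]
\end{proposition}

\begin{proof}
\step{Step 1: A decomposition.} We may assume $\mu(\Phi)=0$. With $g_n=G_n-EG_n$, the sum equals
\[
\sum U_n\Phi_n-U_m\sum\Phi_n+\sum Z_{mn}(\Phi_n-G_n)+\sum Z_{mn}EG_n+F_{m,N},
\]
where $F_{m,N}=\sum Z_{mn}g_n$. Since $U_n\Phi_n$ is a path functional, \eqref{eq:sum} shows that the first two terms equal $\mu(U\Phi)N$ up to $C_\Phi N^{1/2}$. The third term is bounded by $C_\Phi N^{1/2+H}$ thanks to \eqref{eq:quenched}, and the fourth by $C_\Phi N^H$.

\step{Step 2: Fluctuations of $F$.} With the notation of Lemma \ref{lem:influence},
\[
F_{m,N}-F_{m,N}^l=\sum_n\big(Z_{mn}+\tilde Z^{(l)}_{mn}\big)(g_n-g_n^l)+\sum_nZ^{(l)}_{mn}\,g_n^l-\sum_n\tilde Z^{(l)}_{mn}\,g_n.
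\]
By \eqref{eq:infl}, the first term has norm at most $C_\Phi N^H\sum_n(1+|n-l|)^{H-3/2}$. In each of the other two terms, the weights are independent of the sequence they multiply. So \eqref{eq:annealed} bounds their norms by $C_\Phi(\sum_nE|Z^{(l)}_{mn}|^2)^{1/2}$. Since $\sum_lE|Z^{(l)}_{mn}|^2\le CN^{2H}$, inequality \eqref{eq:ES} yields
\[
\|F_{m,N}-EF_{m,N}\|_p\le C_\Phi N^{1/2+H}.
\]

\step{Step 3: The mean of $F$.} Let $f_N=EF_{0,N}$. We have $EF_{m,N}=\sum E[Z_{mn}G_n]$. Replacing $G_n$ by $G_n^{(m)}$ and using \eqref{eq:mix} and stationarity, we get $|EF_{m,N}-f_N|\le C_\Phi$. Furthermore,
\[
F_{0,N+N'}=F_{0,N}+F_{N,N'}+Z_{0N}\sum_{N\le n<N+N'}g_n.
\]
Hence $|f_{N+N'}-f_N-f_{N'}|\le C_\Phi(N+N')^{1/2+H}$. As $1/2+H<1$, repeatedly splitting $k$ in halves gives $|f_{kN}-kf_N|\le C_\Phi kN^{1/2+H}$. Applying this to $f_{NN'}$ in two ways shows that $f_N/N$ converges, with an error at most $C_\Phi N^{H-1/2}$. This finishes the proof.
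\end{proof}

We can now return to sums indexed by the steps. A \emph{step functional} is a vector-valued sequence $(\varphi_k)$, obtained by applying a fixed Borel function to the increments of $X$ on $[\tau_k,\tau_{k+1}]$, or to those of $\bX$ when $H>1/4$. We require that $|\varphi_k|$ be bounded by a polynomial in $\tau_{k+1}-\tau_k$ and in the $\alpha$-H\"older norm of $X$, or of $\bX$, on that interval, for some $\alpha<H$.

\begin{theorem}\label{thm:renewal}
Let $0<H<1/2$ and let $\varphi$ be a step functional. There are constants $\mu=\mu(\varphi)$ and $\nu=\nu(\varphi)$ such that the quantities
\begin{align*}
S_{st}&=\sum_{s\le\tau_k<t}\varphi_k-\mu\,(t-s),\\
\widehat S_{st}&=\sum_{s\le\tau_k<t}X_{s\tau_k}\otimes\varphi_k-\int_s^tX_{su}\,du\otimes\mu-\nu\,(t-s)
\end{align*}
have the following properties.

\emph{(i)} For $N\ge1$ there is a random variable $\Gamma\ge1$, with $\|\Gamma\|_p\le C_\theta N^\theta$ for all $p$ and all $\theta>0$, such that for $0\le s<t\le N$,
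\[
|X_{st}|\le\Gamma(1+t-s)^H,\qquad|S_{st}|\le\Gamma(1+t-s)^{1/2},\qquad|\widehat S_{st}|\le\Gamma(1+t-s)^{1/2+H},
\]
and such that $\Gamma^{-1}\le\tau_{k+1}-\tau_k\le\Gamma$ whenever $\tau_k\le N$.

\emph{(ii)} As $t\to\infty$, the vector $t^{-1/2}S_{0t}$ converges in law to a centered Gaussian vector.
\end{theorem}

\begin{proof}
Set
\[
\Phi_n=\sum_{n<\tau_k\le n+1}\varphi_k,\qquad
\Psi_n=\sum_{n<\tau_k\le n+1}X_{n\tau_k}\otimes\varphi_k-\int_n^{n+1}X_{nu}\,du\otimes\mu.
\]
Write $\Phi_n=\sum_{\ell\ge1}\Phi_n^{(\ell)}$, where $\Phi_n^{(\ell)}$ collects the steps that end in $(n+\ell-1,n+\ell]$. This is a path functional of width $\ell$. Every step has length at least $\operatorname{dist}(0,\partial D)$, so the number of steps starting in $(n,n+1]$ is bounded by a polynomial in the H\"older norm of $X$ there. For $\ell\ge3$, the variable $\Phi_n^{(\ell)}$ vanishes unless $\osc_{[n+1,n+\ell-1]}X\le\diam D$. By \eqref{eq:confine}, the constants $C_{\Phi^{(\ell)}}$ are therefore summable.

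It follows that Propositions \ref{prop:clt} and \ref{prop:weighted} extend to $\Phi$, and we take $\mu=\mu(\Phi)$. The same reasoning applies to $\Psi$. For integers $m<m'$,
\[
\sum_{m<\tau_k\le m'}X_{m\tau_k}\otimes\varphi_k-\int_m^{m'}X_{mu}\,du\otimes\mu=\sum_{m\le n<m'}\big(X_{mn}\otimes(\Phi_n-\mu)+\Psi_n\big).
\]
With $\nu=\nu(\Phi)+\mu(\Psi)$, the three bounds in (i) thus hold in every $L^p$ for each pair of integers. The contributions of $\varphi_0$ and of intervals of length at most $1$ are controlled by the envelopes. We pass to real times using the additivity of $S$ and the relation
\begin{equation}\label{eq:chen}
\widehat S_{st}=\widehat S_{su}+\widehat S_{ut}+X_{su}\otimes S_{ut}.
\end{equation}
A maximum of $O(N^2)$ variables bounded in every $L^q$ has $L^p$ norm $O(N^\theta)$, which provides $\Gamma$. The durations of the steps are bounded above by \eqref{eq:confine}, and below by the H\"older norms of $X$ on unit intervals. Statement (ii) follows from Proposition \ref{prop:clt}.
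\end{proof}

\subsection{A lower bound}\label{sec:lower}

Write $x\wedge x'=x_1x_2'-x_2x_1'$, and $\frac12\int x\wedge dx$ for the area of a path $x$. The following bound shows that the order $\sqrt N$ of the fluctuations cannot be improved.

\begin{proposition}\label{prop:lower}
Let $V_N$ be one of the following:
\begin{enumerate}[label=\emph{(\alph*)}]
\item the number of sampling times in $(0,N]$;
\item the area of the polygon with vertices $X_{0,\min(\tau_k,N)}$;
\item for $H>1/4$, that area minus the L\'evy area of $X$ on $[0,N]$.
\end{enumerate}
Then $P(|V_N-F|\ge c\sqrt N)\ge c$ for all large $N$ and all $\cZ$-measurable $F$.
\end{proposition}

\begin{proof}
\step{Step 1: Conditional independence.} Let $J=\lfloor N/9\rfloor$, and let $\cY$ be generated by $\cZ$ and $Y_0,Y_9,\dots,Y_{9J}$. Let $V^j$ be the contribution of the window $I_j=(9j,9j+9]$. In case (b) this means
\[
V^j=\frac12\sum_{\tau_{k+1}\in I_j}(X_{\tau_k}-Z_{9j})\wedge\xi_k,
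\]
and in case (c) we subtract $\frac12\int_{I_j}(X-Z_{9j})\wedge dX$. The $V^j$ have moments bounded uniformly in $j$. Given $\cY$, the Markov property shows that $V^0,\dots,V^{J-1}$ and $V_N-\sum_{j<J}V^j$ are independent. It also shows that the conditional median $f_j$ of $V^j$ is a function of $(Z,Y_{9j},Y_{9j+9})$.

Let $p_j=1-\sup_xP(|V^j-x|\le1\mid\cY)$, so that $P(|V^j-f_j|>2\mid\cY)\le2p_j$. The Kolmogorov--Rogozin inequality \cite[Chapter III]{Pe} states that, for $u\ge1$,
\[
\sup_xP(|V_N-x|\le u\mid\cY)\le Cu\Big(\sum_jp_j\Big)^{-1/2}.
\]
If $Ep_j\ge c$ for all $j$, then $\sum p_j\ge cJ/2$ with probability at least $c/2$, and the proposition follows. It thus suffices to prove that $P(|V^j-f_j|>2)\ge c$.

\step{Step 2: Two ways of steering.} We work conditionally on the event that the window is good, and we translate the window to $[0,9]$. By Lemma \ref{lem:shift}(ii), under the shift of Lemma \ref{lem:steer} we have $V^j<v_0$ with probability at least $0.9$, for a constant $v_0$. We modify this shift so that $V^j>v_0+4$ with probability at least $0.9$.

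In cases (a) and (b), fix a closed polygon with steps in $\partial D$ and positive area. To find one, take $w,w'\in\partial D$ with $w\wedge w'\ne0$ and close the path using Lemma \ref{lem:sum}. Exchanging $w$ and $w'$ changes the area, and reversing the order of all steps changes its sign. In Step 3 of Lemma \ref{lem:steer}, just after the first sampling time, we make $\gamma$ run through this polygon $n$ times. The parameters $\rho,\theta,v$ are chosen after $n$. On $\Omega_1\cap\Omega_2$, these loops contribute at least $cn$ to $V^j$. The other steps after time $1$ contribute a bounded amount, and the contribution of $[0,1]$ is not affected by the shift.

In case (c), during the resting period $[3/2,2]$ we let $\gamma$ run $n$ times clockwise around a circle of radius $\varrho=R/8$ in the first coordinate plane. On $\Omega_1\cap\Omega_2$ we have $|U|\le\varrho/4$, so the sampling times do not change. The L\'evy area changes by $-n\pi\varrho^2+\int_{3/2}^2U\wedge d\gamma$, which is at most $-n\pi\varrho^2/2$.

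In each case a large fixed $n$ gives the required shift, and Lemma \ref{lem:steer} remains true for it, with a larger $L$.

\step{Step 3: Conclusion.} Under the two shifts, the laws of $(Z,Y_0,Y_9)$ are within $0.08$ of each other. Hence either $f_j<v_0+2$ has probability at most $0.54$ under the first shift, or $f_j>v_0+2$ has probability at most $0.54$ under the second. Under that shift, $|V^j-f_j|>2$ has probability at least $1/3$. Lemma \ref{lem:shift}(ii) transfers this lower bound to the original noise.
\end{proof}

\subsection{Convergence of the trapezoid rule}\label{sec:conv}

We now restore the parameter $\ep\in(0,1]$ and the convention $X_0=0$. For $H>1/4$, the errors made on one step are described by the step functionals
\begin{equation}\label{eq:phi}
\varphi^2_k=\tfrac12\,\xi_k\otimes\xi_k-X^2_{\tau_k\tau_{k+1}},\qquad
\varphi^3_k=\tfrac12\,X^2_{\tau_k\tau_{k+1}}\otimes\xi_k-X^3_{\tau_k\tau_{k+1}}.
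\end{equation}
With the constants of Theorem \ref{thm:renewal}, we define
\[
a=\mu(\varphi^2),\qquad b=\mu(\varphi^3)+\nu(\varphi^2),\qquad\kappa=2-\frac1{2H}.
\]
The matrix $a$ is antisymmetric because $\bX$ is geometric.

We call a family $\Gamma_\ep$ \emph{moderate} if $\|\Gamma_\ep\|_p\le C_\theta\ep^{-\theta}$ for all $p$ and all $\theta>0$. Products and powers of moderate families are moderate. If $\beta>0$, then $\Gamma_\ep\ep^\beta\to0$ in every $L^p$. This convergence is almost sure along every \emph{polynomially decaying} sequence, meaning one with $\sum\ep_n^q<\infty$ for some $q>0$.

Finally, let $\cA$ be the L\'evy area of $X$ on $[0,T]$, and let $\cA^\ep=\trap^\ep(\frac12X\wedge\cdot\,,X)$ be the area of the sampled polygon.

\begin{theorem}\label{thm:main}
Assume $1/4<\alpha<H<1/2$ in \emph{(i)--(iii)}.

\emph{(i)} There is a moderate family $\Gamma_\ep$ such that, almost surely, every $\alpha$-controlled process satisfies
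\[
\Big|\trap^\ep(y,X)-\int_0^Ty\,d\bX-\ep^{2-\frac1H}\int_0^Ty^1_t\,a\,dt-\ep^{3-\frac1H}\int_0^Ty^2_t\,b\,dt\Big|\le\Gamma_\ep\|y\|\,\ep^{\min(\kappa,\frac{4\alpha-1}H)}.
\]
The exponent equals $\kappa$ as soon as $\alpha\ge H/2+1/8$.

\emph{(ii)} The sums $\trap^\ep(y,X)$ converge in probability to $\int_0^Ty\,d\bX$ for all controlled processes if and only if $a=0$ and, in addition, either $H>1/3$ or $b=0$. The convergence is then almost sure along polynomially decaying sequences, simultaneously for all $y$.

\emph{(iii)} The variable $\ep^{-\kappa}\big(\cA^\ep-\cA-\ep^{2-1/H}a_{12}T\big)$ converges in law to a centered Gaussian variable with positive variance.

\emph{(iv)} If $H\le1/4$, there are no sequences $\ep_n\to0$ and $m_n\in\R$ such that $\cA^{\ep_n}-m_n$ converges in probability.
\end{theorem}

\begin{proof}
Let $\lambda=\ep^{1/H}$. We write $\tau_k$ for $\tau_k^\ep$, and define $\varphi^2_k,\varphi^3_k$ by \eqref{eq:phi} with these times. The symbol $\Gamma$ denotes a moderate family that may change between occurrences. We apply Theorem \ref{thm:renewal} to the fBm $\ep^{-1}X_{\lambda\cdot}$ with $N=1+T/\lambda$. In particular, $\lambda/\Gamma\le\tau_{k+1}-\tau_k\le\lambda\Gamma$. Let $\tau$ be the last sampling time in $[0,T]$.

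\step{Step 1: Local errors.} We expand $y_{\tau_{k+1}}$ around $\tau_k$ and compare with \eqref{eq:rough}. The error of the trapezoid rule on the $k$-th step is
\[
y^1_{\tau_k}\varphi^2_k+y^2_{\tau_k}\varphi^3_k+O\big(\Gamma\|y\|(\tau_{k+1}-\tau_k)^{4\alpha}\big).
\]
On $[\tau,T]$ the error is $O(\Gamma\|y\|\lambda^{2\alpha})$. Therefore
\begin{equation}\label{eq:local}
\trap^\ep(y,X)-\int_0^Ty\,d\bX=\sum_{\tau_k<\tau}\big(y^1_{\tau_k}\varphi^2_k+y^2_{\tau_k}\varphi^3_k\big)+O\big(\Gamma\|y\|\lambda^{4\alpha-1}\big).
\end{equation}

\step{Step 2: Sewing.} For sampling times $s<t\le\tau$, put
\begin{align*}
E^2_{st}&=\sum_{s\le\tau_k<t}\varphi^2_k-\ep^{2-\frac1H}a\,(t-s),\\
E^3_{st}&=\sum_{s\le\tau_k<t}\big(X_{s\tau_k}\otimes\varphi^2_k+\varphi^3_k\big)-\ep^{2-\frac1H}\int_s^tX_{su}\,du\otimes a-\ep^{3-\frac1H}b\,(t-s).
\end{align*}
Since $t-s\ge\lambda/\Gamma$, Theorem \ref{thm:renewal} gives
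\begin{equation}\label{eq:E}
|E^2_{st}|\le\Gamma\ep^\kappa|t-s|^{1/2},\qquad|E^3_{st}|\le\Gamma\ep^\kappa|t-s|^{1/2+H}.
\end{equation}
Let $\Xi_{st}=y^1_sE^2_{st}+y^2_sE^3_{st}$, and $Q_{st}=\sum_{s\le\tau_k<t}\Xi_{\tau_k\tau_{k+1}}-\Xi_{st}$. Then $Q$ vanishes on single steps, and \eqref{eq:chen} yields
\[
Q_{st}-Q_{su}-Q_{ut}=r^1_{su}E^2_{ut}+y^2_{su}E^3_{ut}=O\big(\Gamma\|y\|\ep^\kappa|t-s|^{2\alpha+1/2}\big).
\]
As $2\alpha+1/2>1$, Lemma \ref{lem:sew} and \eqref{eq:E} give
\begin{equation}\label{eq:Xi}
\Big|\sum_{\tau_k<\tau}\Xi_{\tau_k\tau_{k+1}}\Big|\le\Gamma\|y\|\ep^\kappa.
\end{equation}

\step{Step 3: Identification of the drifts.} The definition of a controlled process gives
\[
y^1_{\tau_k}\varphi^2_k+y^2_{\tau_k}\varphi^3_k-\Xi_{\tau_k\tau_{k+1}}
=\ep^{2-\frac1H}\int_{\tau_k}^{\tau_{k+1}}\big(y^1_u-r^1_{\tau_ku}\big)a\,du+\ep^{3-\frac1H}\int_{\tau_k}^{\tau_{k+1}}\big(y^2_u-y^2_{\tau_ku}\big)b\,du.
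\]
We sum over $k$. The terms $r^1_{\tau_ku}$ and $y^2_{\tau_ku}$, and the missing interval $[\tau,T]$, contribute at most
\[
\Gamma\|y\|\big(\lambda^{2H-1+2\alpha}+\lambda^{3H-1+\alpha}+\lambda^{2H}\big)\le\Gamma\|y\|\lambda^{4\alpha-1}.
\]
Together with \eqref{eq:local} and \eqref{eq:Xi}, this proves (i).

\step{Step 4: Proof of (ii) and (iii).} The sufficiency in (ii) follows from (i). If $a\ne0$, the process $y_t=\langle a,X_t\otimes\cdot\rangle$ has error $\ep^{2-1/H}|a|^2T+o(1)$. If $a=0$, the process $y_t=\langle b,X^2_{0t}\otimes\cdot\rangle$ has error $\ep^{3-1/H}|b|^2T+o(1)$. This proves the necessity.

Up to a term $O(\Gamma\ep^2)$ from the last interval, $\cA^\ep-\cA$ is the $(1,2)$ entry of $\sum_k\varphi^2_k$. Hence (iii) follows from Theorem \ref{thm:renewal}(ii). The variance is positive by Proposition \ref{prop:lower}(c).

\step{Step 5: Proof of (iv).} After rescaling, $\cZ$ becomes the $\sigma$-field $\cZ_\ep$ generated by $W$ on $\{r>\lambda\}$. These $\sigma$-fields increase to the one generated by $W$ as $\ep\to0$. If $\cA^{\ep_n}-m_n$ had a limit in probability, this limit could be approximated by $\cZ_{\ep_n}$-measurable variables. There would then be $\cZ_{\ep_n}$-measurable variables $F_n$ with $\cA^{\ep_n}-F_n\to0$ in probability. But Proposition \ref{prop:lower}(b) gives $P(|\cA^{\ep_n}-F_n|\ge c\,\ep_n^\kappa)\ge c$, and $\kappa\le0$ when $H\le1/4$. This is a contradiction.
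\end{proof}

The same estimates give the convergence of the inscribed polygons themselves.

\begin{cor}\label{cor:WZ}
Let $1/4<\alpha<H<1/2$, and assume that $D=-D$ and $a=0$. Let $X^\ep$ be the linear interpolation of $X$ at the times $\tau^\ep_k\wedge T$. Then the lift $\bX^\ep$ of $X^\ep$ converges to $\bX$ in the $\alpha$-H\"older rough path topology, almost surely along polynomially decaying sequences. In particular, for vector fields $V\in C_b^\infty$, the solutions of $dy^\ep=V(y^\ep)\,dX^\ep$ converge to the solution of $dy=V(y)\,d\bX$ with the same initial condition.
\end{cor}

\begin{proof}
For sampling times $s<t$, Chen's relation gives $X^{\ep,2}_{st}-X^2_{st}=\sum\varphi^2_k$ and
\[
X^{\ep,3}_{st}-X^3_{st}=\sum_{s\le\tau_k<t}\Big(X_{s\tau_k}\otimes\varphi^2_k+\varphi^2_k\otimes(X_{st}-X_{s\tau_k}-\xi_k)+\tfrac16\,\xi_k^{\otimes3}-X^3_{\tau_k\tau_{k+1}}\Big).
\]
The map $X\mapsto-X$ preserves the law of $X$ and the sampling times. So $\nu(\varphi^2)=0$, and $\mu$ vanishes on odd step functionals. By Theorem \ref{thm:renewal}, the two differences therefore satisfy the bounds \eqref{eq:E}.

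Choose $\alpha'\in(\alpha,H)$ with $3\alpha'\ge1/2+H$. Since $t-s\ge\lambda/\Gamma$, we obtain
\[
|X^{\ep,j}_{st}-X^j_{st}|\le\Gamma\,\ep^{j(1-\alpha'/H)}|t-s|^{j\alpha'},\qquad j=2,3.
\]
Within one step, $X^\ep$ is linear and its $\alpha'$-H\"older norm is at most that of $X$. Along a polynomially decaying sequence, $\bX^\ep$ is thus almost surely bounded in the $\alpha'$-H\"older norm and converges uniformly to $\bX$. Interpolation and the continuity of the It\^o--Lyons map \cite[Chapters 8 and 10]{FV} finish the proof.
\end{proof}

\subsection{Applications}\label{sec:appl}

If an orthogonal map $O$ preserves $D$, then $X$ and $OX$ have the same law and the same sampling times. Hence $O^{\otimes2}a=a$ and $O^{\otimes3}b=b$. It follows that $b=0$ when $D=-D$. Likewise $a=0$ when, in some orthonormal basis, $D$ is invariant under $d-1$ of the coordinate reflections.

\begin{enumerate}[wide,label=\textbf{(\roman*)}]
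\item \emph{Balls, cubes and ellipsoids.} For centered $\ell^p$ balls and centered ellipsoids we have $a=b=0$. The trapezoid rule therefore converges for all controlled processes if and only if $H>1/4$, and Corollary \ref{cor:WZ} applies. The ellipsoid case shows that the equilateral polygons inscribed in $\Sigma X$ converge as rough paths, for every invertible matrix $\Sigma$. This algorithm uses neither $H$, nor $\Sigma$, nor the parametrization of the curve.

\item \emph{Richardson's law.} Let $0<H<1/2$, and let $N_\ep$ be the number of sampling times in $(0,T]$. Theorem \ref{thm:renewal} with $\varphi=1$ and Proposition \ref{prop:lower}(a) show that
\[
\ep^{\frac1{2H}}\big(N_\ep-\mu(1)\,T\,\ep^{-\frac1H}\big)
\]
converges in law to a nondegenerate centered Gaussian variable. Moreover, for every unit vector $v$,
\[
\sum_{n<\tau_{k+1}\le n+1}|v\cdot\xi_k|\ge\big(|v\cdot X_{n,n+1}|-\diam D\big)_+.
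\]
By the ergodic theorem, $\mu(|v\cdot\xi|)>0$. Since the steps are bounded, this gives $\mu(1)>0$. By Cauchy--Schwarz it also gives $\mu((v\cdot\xi)^2)>0$.

\item \emph{Off-center balls.} Let $H>1/4$, and let $D$ be the ball with center $z$ and radius $\varrho$, where $0<|z|<\varrho$. Then $a=0$ by symmetry. The full symmetrization of $X_{s\tau_k}\otimes\varphi^2_k$ vanishes, and that of $\varphi^3_k$ is $\xi_k^{\otimes3}/12$. So the symmetric part of $b$ is $\mu(\xi^{\otimes3})/12$.

On $\partial D$ we have $|\xi|^2=2z\cdot\xi+\varrho^2-|z|^2$. Also $\mu(\xi)=0$, because $\sum_{\tau_k<t}\xi_k=o(t)$. By item (ii),
\[
\mu\big(|\xi|^2\,z\cdot\xi\big)=2\mu\big((z\cdot\xi)^2\big)>0,
\]
and thus $b\ne0$. The trapezoid rule is therefore consistent exactly when $H>1/3$. For $H=1/3$ it converges to $\int y\,d\bX+\int y^2b\,dt$, and for $H<1/3$ it diverges for some $y$. Since the symmetric part of $b$ is nonzero, this already happens for $y=\nabla f(X)$ with a suitable cubic polynomial $f$.

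\item \emph{Other stopping rules.} In contrast with Brownian motion, there is no convergence theorem valid for all stopping times, for any $H<1/2$. Let $\Delta_j=X_{j,j+1}$. Sample at all even integers, and also at $2k+1$ when $\Delta_{2k-1}\wedge\Delta_{2k}>0$. The optional point adds $\frac12\Delta_{2k}\wedge\Delta_{2k+1}$ to the area.

In the regression of $\Delta_{2k+1}$ on $(\Delta_{2k},\Delta_{2k-1})$, the coefficient of $\Delta_{2k-1}$ is $(\rho_2-\rho_1^2)/(1-\rho_1^2)$, where $\rho_i<0$ is the correlation at lag $i$. This coefficient is negative, so the added area has positive mean. By scaling and the ergodic theorem, on a grid of mesh $1/n$ this rule adds an area of order $n^{1-2H}$ to that of the deterministic polygon.
\end{enumerate}

We leave two questions open. We have no example of a convex set $D$ with $a\ne0$, although item (iv) suggests that $a\ne0$ for sets without a reflection symmetry. We also do not treat exit times defined through the solution of a rough differential equation instead of its driver.

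\end{document}
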